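\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathrm Q}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\Theorem}[2]{\paragraph{#1:}{\em #2}\vspace{2ex}}

\title{Closed Darboux transforms of discrete tori,\\ and discrete Wente tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertrich-Jeromin, Hoffmann and Pinkall constructed Darboux transforms of discrete isothermic nets and of discrete nets of constant mean curvature (cmc). They suggested that the transforms of a torus never close up. We prove that every discrete cmc torus has a doubly periodic cmc Darboux transform for every non-degenerate value of the parameter. If the torus has no folds then, for all but finitely many values, there are exactly two closed transforms, and both are cmc. We also obtain closed transforms of general isothermic tori. Finally, we construct discrete Wente tori with cross ratio exactly $-1$ and prove that they converge to smooth Wente tori.
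\end{abstract}

\section{Introduction}
Discrete isothermic nets are due to Bobenko and Pinkall \cite{BP}. In \cite{HHP}, Hertrich-Jeromin, Hoffmann and Pinkall showed that they have Darboux transforms $\hat F$, depending on a real parameter $\lambda$ and an initial point. If $F$ has constant mean curvature $H$ and parallel net $F^p$, they proved that the transforms in $\R^3$ whose initial point satisfies
\begin{equation}\label{initial}
|\hat F-F^p|^2=\frac1{H^2}\Big(1-\frac{\lambda}{\lambda^p}\Big)
\end{equation}
have constant mean curvature $H$ as well. Here $\lambda^p$ is the parameter of $F^p$ as a Darboux transform of $F$. Burstall, Hertrich-Jeromin, Rossman and Santos extended this theorem to space forms \cite{BHRS}.

These results concern simply connected domains, and the introduction of \cite{HHP} suggests that a transform of a torus is never doubly periodic. Special counterexamples have been found since. Suitable homogeneous tori in $S^3$ have non-trivial closed transforms, as shown by Bernstein \cite{Be} in the smooth case and by Cho, Leschke and Ogata \cite{CLO} in the discrete case. The paper \cite{CLO} also reduces the problem for one period to a single curvature line and constructs cmc cylinders. Further discrete isothermic tori are constructed in \cite{HS} and \cite{LPR}.

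We show that the cmc theorem of \cite{HHP} holds on {\em every} cmc torus and in the {\em whole} range $\lambda/\lambda^p\le1$: the initial point in (\ref{initial}) can always be chosen so that the transform has all the periods of $F$. Beyond this range there are closed cmc transforms in parallel hyperplanes of $\R^4$. General isothermic tori without backtracking have closed transforms in $S^4$ for all but finitely many $\lambda$. These existence proofs use common eigenvectors of the monodromies. This idea is familiar from smooth cmc tori \cite{CLP} and, for a different discrete Darboux transform, from \cite{BPP}.

The converse takes more work. If a cmc torus has no folds, in a sense defined below, then for all but finitely many $\lambda$ it has exactly two closed transforms, and they are of the kind just described. Thus, in 3-space, closedness alone forces condition (\ref{initial}), and the range $\lambda/\lambda^p\le1$ is sharp up to finitely many values. For tori with folds this can fail. We do not determine the finite exceptional sets.

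The last two sections supply tori to which all this applies. We construct discrete versions of Wente's tori \cite{We,Ab} for every rational rotation angle, from very coarse meshes up to the smooth limit. We know of no earlier existence proof for such nets.

We begin by fixing notation and discussing
\section{Closed Darboux transforms}
of isothermic nets in $\R^4\cong\HH$. Let
$$\Q(x_1,x_2,x_3,x_4)=(x_1-x_2)(x_2-x_3)^{-1}(x_3-x_4)(x_4-x_1)^{-1}.$$
As in \cite{HHP}, a net $F:\Z^2\to\HH$ is {\sc isothermic} if each elementary quadrilateral $(F,F_1,F_{12},F_2)$ has distinct vertices and cross ratio $\Q=-1$. On an edge, a prime marks the value at the end point and $d=F'-F$. We put $a=1$ on horizontal edges (direction $m$) and $a=-1$ on vertical edges (direction $n$). The {\sc Darboux transforms} of $F$ are the solutions of
\begin{equation}\label{riccati}
\Q(F,\hat F,\hat F',F')=a\lambda ,
\end{equation}
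and they are isothermic \cite[\S4]{HHP}. The system degenerates for $\lambda=0,\pm1$, so these three values are always excluded.

For $T=\hat F-F$, equation (\ref{riccati}) reads $a\lambda(d+T'-T)=T'd^{-1}T$. We identify $T$ with the point $\binom T1\HH$ of $\HH P^1=S^4$. Then $T'=UT$, where
\begin{equation}\label{U}
U=\begin{pmatrix}1&-d\\-\frac a\lambda d^{-1}&1\end{pmatrix}.
\end{equation}
The product of $U$ and the matrix of the reversed edge is $1-a/\lambda\ne0$. The matrices on the positively oriented edges form a flat $GL(2,\HH)$-connection\footnote{This is well known \cite{HJ}. To check it, write the plane of a face as a translate of $p\,\C\,q$ and conjugate by ${\rm diag}(p,q^{-1})$, so that all entries become complex. Let $d_1,d_2$ be the edges at $F$ and $\tilde d_1,\tilde d_2$ the opposite ones. Flatness follows from $d_1+\tilde d_2=d_2+\tilde d_1$ and $d_1\tilde d_1=-d_2\tilde d_2$.}. Since $T=d$ implies $T'=0$, a parallel section without zeros gives four distinct points in (\ref{riccati}). It is therefore a Darboux transform with values in $S^4$.

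\Theorem{Definition (Torus, Closed transform)}{A {\sc torus} is a net together with a lattice $\Lambda\subset\Z^2$ of periods of rank two. A solution of (\ref{riccati}) is {\sc closed} if it is $\Lambda$-periodic.}

Transport along the periods gives the monodromies at a base vertex. They commute because the connection is flat and periodic, and the closed parallel sections correspond to their common fixed points in $\HH P^1$.

\Theorem{The Fixed point lemma}{Any commuting family of quaternionic $2\times2$ matrices has a common invariant line in $\HH^2$.}

Indeed, right multiplication by $\C\subset\HH$ turns $\HH^2$ into $\C^4$, and the matrices are complex linear. They have a common eigenvector $v$, and $v\HH$ is invariant.

\Theorem{Theorem (Isothermic tori)}{Let $F$ be an isothermic torus such that $F_{m+1,n}\neq F_{m-1,n}$ everywhere. For all but finitely many $\lambda$ it has a closed Darboux transform in $S^4$. For $\lambda$ sufficiently near $1$ it has exactly two, and they lie in $\R^3$ if $F$ does.}

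By the lemma there is a closed parallel section for each $\lambda$; we have to rule out zeros. Let $(M,0)\in\Lambda$, and let $d_1,\dots,d_M$ be the horizontal edges following a given vertex. The monodromy along them is a polynomial in $1/\lambda$. If $T$ vanishes at our vertex, the upper right entry of the monodromy is zero. At $\lambda=1$, however, the monodromy equals
$$\binom{1}{-d_M^{-1}}(1+d_Md_{M-1}^{-1})\cdots(1+d_2d_1^{-1})\,(1,\,-d_1),$$
and by hypothesis none of the factors vanishes. So the upper right entry is a non-zero polynomial. There are finitely many vertices modulo $\Lambda$, and the first claim follows.

The displayed matrix has image $T=-d_M$ and kernel $T=d_1$, and these lines are distinct. For $\lambda$ near $1$, the small eigenvalues and the remaining ones therefore determine two nearby quaternionic lines. Both are invariant under all monodromies. For the horizontal monodromy one is repelling and the other attracting, and the orbit of any third point runs from the first to the second. Hence there is no further fixed point, and both lie in every invariant sphere. Now (\ref{riccati}) keeps $\hat F'$ on the circle through $F,F',\hat F$, so $\R^3\cup\{\infty\}$ is invariant if it contains $F$. Finally, the two solutions are near $F_{m\pm1,n}$, so they avoid $F_{m,n}$ and $\infty$. This proves the theorem.

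No parameter has to be discarded in the case of
\section{Tori of constant mean curvature}
in $\R^3=\Im\HH$. By \cite[\S5]{HHP}, an isothermic net has constant mean curvature $H$ if it has a Christoffel transform $F^p$ at constant distance $r=1/|H|$ which is also a Darboux transform, so that corresponding edges span isosceles trapezoids. Write $\nu=F^p-F$, and $d^p$ for the edges of $F^p$. Then these conditions are
\begin{equation}\label{cmc}
|\nu|=r,\qquad d\,d^p=ac,\qquad \nu'=-d\,\nu\,d^{-1}
\end{equation}
with a real constant $c\neq0$, and $\lambda^p=r^2/c$. We denote the right hand side of (\ref{initial}), whatever its sign, by
$$\ell^2=r^2-c\lambda .$$

\Theorem{Theorem (Closed cmc transforms)}{Let $F$ be a torus of constant mean curvature $H$. For every $\lambda\ne0,\pm1$ it has a closed Darboux transform with
\begin{equation}\label{sphere}
(\hat F-F^p)^2=-\ell^2 .
\end{equation}
For $\lambda/\lambda^p\le1$ this is a torus of constant mean curvature $H$ in $\R^3$. For $\lambda/\lambda^p>1$ it is one of the two translates $F^p\pm\sqrt{-\ell^2}$ in the real direction of $\HH$.}

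First note that $F^p$ is periodic, because its edges are periodic and it is bounded. We pass to the coordinate $X=\hat F-F^p=T-\nu$ and put
$$J=\begin{pmatrix}0&\ell^2\\-1&0\end{pmatrix},\qquad \kappa=c\lambda=r^2-\ell^2,\qquad e=F'-F^p=d-\nu .$$
Then $J^2=-\ell^2$, $d^p=e+\nu'$ and $\nu'd^p=-d^p\nu$. In the new coordinate $\kappa U$ becomes
\begin{equation}\label{gauge}
\begin{split}
\begin{pmatrix}1&-\nu'\\0&1\end{pmatrix}
\begin{pmatrix}\kappa&-\kappa d\\-d^p&\kappa\end{pmatrix}
\begin{pmatrix}1&\nu\\0&1\end{pmatrix}
&=\begin{pmatrix}\kappa+\nu'd^p&\ell^2d^p\\-d^p&\kappa+\nu'd^p\end{pmatrix}\\
&=(J+\nu')(J+e).
\end{split}
\end{equation}
Thus the connection commutes with $J$.\footnote{The matrix $J$ plays the role of the linear conserved quantity of \cite{BHRS}.} Apply the fixed point lemma to $J$ together with the monodromies. This gives a closed section which is $J$-invariant at every vertex.

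The $J$-invariant lines are the finite points $X$ with $X^2=-\ell^2$, so (\ref{sphere}) holds. Moreover $\hat F\ne F$ everywhere, as $\ell^2\neq r^2$. If $\ell^2\ge0$ then $X$ is imaginary and (\ref{initial}) holds. So $\hat F$ has constant mean curvature $H$, by the theorem of \cite{HHP} quoted in the introduction. If $\ell^2<0$ the invariant lines are the two eigenspaces $X=\pm\sqrt{-\ell^2}$ of $J$, and (\ref{gauge}) preserves each of them. The theorem is proved.

To find {\em all} closed transforms we regard the two factors in (\ref{gauge}) as edges of a larger net. From now on $z$ is a variable which commutes with the quaternions.

\Theorem{Definition (Butterfly net)}{Let $G:\Z^2\times\{0,1\}\to\R^3$ have edges of constant, distinct lengths $\ell_1,\ell_2,\ell_3$ in the three directions. It is a {\sc butterfly net} if, on each face $(G,G_j,G_{jk},G_k)$,
\begin{equation}\label{flat}
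(z+G_{jk}-G_j)(z+G_j-G)=(z+G_{jk}-G_k)(z+G_k-G).
\end{equation}}

Comparing constant terms shows that (\ref{flat}) is equivalent to
\begin{equation}\label{diag}
(G_{jk}-G)(G_j-G_k)=\ell_k^2-\ell_j^2,
\end{equation}
a condition which does not depend on the corner we start from. The faces are the antiparallelograms of the discrete bicycle transformation \cite{TT}. Their relation to cmc nets is known \cite{HSW,HSS}; we need it in the following form.

\Theorem{The Butterfly lemma}{Put $G_{m,n,\epsilon}=F_{m,n}$ if $m+n+\epsilon$ is even and $G_{m,n,\epsilon}=F^p_{m,n}$ otherwise. Then $F$ is a cmc net with parallel net $F^p$ if and only if $G$ is a butterfly net with $\ell_1^2+\ell_2^2=2\ell_3^2$. In this case $r=\ell_3$ and $c=r^2-\ell_1^2=\ell_2^2-r^2$.}

On the faces containing the third direction, (\ref{diag}) says $d\,d^p=ac$. So both sides of the equivalence include this equation and $|\nu|=r$, and we may assume them. Then $\nu'-\nu=d^p-d$ is parallel to $d$. The two edges of $G$ over an edge of $\Z^2$ are $d+\nu'$ and $d-\nu$. Their squared lengths have sum $2(r^2-ac)$ and difference $2\langle d,\nu+\nu'\rangle$. Hence both equal $r^2-ac$ exactly when $\nu'$ is the mirror image $-d\nu d^{-1}$ of $\nu$.

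On the remaining faces, (\ref{diag}) becomes
\begin{align*}
(F_1-F)^{-1}+(F_2-F)^{-1}&=2(F_{12}-F)^{-1},\\
(F-F_1)^{-1}+(F_{12}-F_1)^{-1}&=2(F_2-F_1)^{-1}.
\end{align*}
These equations say that the diagonals do not vanish and that an inversion centred at one vertex takes the opposite vertex to the midpoint of the other two. This is the condition $\Q=-1$, which proves the lemma.

\Theorem{Definition (Unfolded net)}{A cmc net is {\sc unfolded} if the numbers
$$\delta_{m,n}=\det\big(F_{m+1,n}-F^p_{m,n},\ F_{m-1,n}-F^p_{m,n},\ F_{m,n+1}-F_{m,n-1}\big)$$
are all positive or all negative.}

This is a discrete form of $\det(\partial_1f,\partial_2f,\nu)\neq0$, which holds for every smooth immersion $f$ with normal $\nu$.

\Theorem{Theorem (Closedness forces constant mean curvature)}{Let $F$ be an unfolded\footnote{Some such hypothesis is needed. Take two distinct points in an open half plane bounded by an axis. Let $G_{m,n,\epsilon}$ be one or the other, according to the parity of $m+n+\epsilon$, rotated about the axis by $m\alpha+n\beta+\epsilon\gamma$. For $\alpha,\beta\in2\pi\mathbb Q$, $\cos\alpha\ne\cos\beta$ and $2\cos\gamma=\cos\alpha+\cos\beta$, the butterfly lemma gives a cmc torus lying on a circle. The M\"obius transformations fixing this circle pointwise produce infinitely many closed transforms whenever $\ell^2<0$.} cmc torus. For all but finitely many $\lambda$ it has exactly two closed Darboux transforms in $S^4$, and both satisfy (\ref{sphere}). In particular, only finitely many $\lambda$ with $\lambda/\lambda^p>1$ admit a closed transform in $\R^3\cup\{\infty\}$.}

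Choose even $M,N>0$ with $(M,0),(0,N)\in\Lambda$. We work in one layer $\epsilon={\rm const}$ of the butterfly net, with a base point at which $G=F^p$. Let $\mu_1,\mu_2\in\HH[z]$ be the products of the factors $z+(\mbox{edge of }G)$ along these two periods, later edges standing on the left. By (\ref{flat}) they commute, and the polynomials $\mu_j\bar\mu_j$ are even. By (\ref{gauge}), (\ref{flat}) and $(J+e)(J-e)=|e|^2-\ell^2$, the corresponding monodromies of (\ref{riccati}) are non-zero real multiples of $\mu_1(J)$ and $\mu_2(J)$.

We claim that {\em the real parts of $\mu_1$, $\mu_2$ and $\mu_1\mu_2$ are not all even in $z$.}

Suppose they are. Write $\mu_1=R_1+\xi$ with $\xi$ imaginary. Moving the base point along an edge $e$ leaves $R_1$ unchanged and conjugates $\xi$ by $z+e$. In particular $\langle\xi,e\rangle$ has the same value at both ends of the edge. Consider the real polynomial
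$$W(z)=\sum\langle\xi,e\rangle ,$$
where the sum runs over the $N$ edges of a vertical period. We compute it in two ways.

First, the product rule for $\partial=d/dz$ gives
$$\Re(\xi\,\bar\mu_2\,\partial\mu_2)=(z^2+\ell_2^2)^{N-1}\,W .$$
If $\xi\neq0$ then $\mu_2=R_2+\phi\,\xi$ with a real rational function $\phi$, because $\mu_2$ commutes with $\xi$. The polynomial $E=|\xi|^2=\mu_1\bar\mu_1-R_1^2$ is even. So is $\phi$, since $\Re(\mu_1\mu_2)=R_1R_2-\phi E$. Hence
$$\Re(\xi\,\bar\mu_2\,\partial\mu_2)=\phi E\,\partial R_2-R_2\big(E\,\partial\phi+\tfrac12\phi\,\partial E\big)$$
is odd. Thus $W$ is odd, which is also true if $\xi=0$.

Second, we reduce modulo $z^2+\ell_1^2$. For consecutive horizontal edges $g,\tilde g$ of $G$ we have
$$(z+\tilde g)(z+g)\equiv(\tilde g+g)(z+g),\qquad(\tilde g+g)g=\tilde g(\tilde g+g).$$
Here $\tilde g+g\neq0$: an unfolded net has $F_{m+1,n}\ne F_{m-1,n}$, and by (\ref{cmc}) the same holds for $F^p$. At a point with $G=F^p_{m,n}$, put $e_\pm=F_{m\pm1,n}-F^p_{m,n}$. The horizontal period starts with the edge $e_+$ and ends with $-e_-$, so
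$$\mu_1\equiv\beta\,(z+e_+),\qquad\beta\ne0,\qquad\beta e_+\beta^{-1}=-e_- .$$
As $R_1$ is even, $\Re\beta=0$. Conjugation by $\beta$ is then a half turn, and therefore $\beta=t\,(e_+-e_-)$ with a real $t=t_{m,n}\ne0$. The constant term of the remainder is
$$\beta e_+=t\,\big(-\tfrac12|e_+-e_-|^2+e_+\times e_-\big).$$
Its real part does not depend on the base point, so all $t_{m,n}$ have the same sign. Each vertical edge has exactly one end with $G=F^p$, and we evaluate its term in $W$ there. The remainder of $W$ then has the constant term $\sum t_{m,n}\delta_{m,n}\neq0$. An odd polynomial has a remainder without constant term. This contradiction proves the claim.

Now let $\mu$ be one of the three products whose real part $R$ is not even, and let $D=\mu\bar\mu$. Since $R$ has even degree and $D$ is even, $R^2\neq D$. Let $\pm w$ be the eigenvalues of $J$, so that $w^2=c\lambda-r^2$. The eigenvalues of $\mu(J)$ on $\C^4$ are the roots of the two quadratics
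$$x^2-2R(\pm w)\,x+D(w).$$
For all but finitely many $\lambda$ we have $R(w)\ne R(-w)$ and $R(\pm w)^2\neq D(w)\ne0$, and then the four roots are distinct. An invariant quaternionic line is the sum of two of the four eigenlines, and each eigenline lies in exactly one such line. So there are exactly two invariant quaternionic lines. The matrix $J$ and all monodromies commute with $\mu(J)$, and hence preserve both. This finishes the proof.

To construct unfolded tori we will use a family of
\section{Commuting steps}
on a space of cubic polynomials. These polynomials correspond to the polynomial Killing fields of the smooth theory \cite{PS,Bo}. It is a known principle that B\"acklund transformations of such polynomials are translations on a Jacobian \cite{KV}. We need a real version which also keeps track of the position in space, and we prove it directly.

Fix a unit vector $k\in\R^3$. Let $\mathcal M$ be the space of pairs $p=(\xi,G)$ with
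$$\xi(z)=kz^3+\xi_2z^2+\xi_1z+\xi_0,\qquad \xi_j,G\in\R^3,\qquad\xi_2=[G,k].$$
We write $G(p)$ for the second component. From here on $i$ is a complex unit {\em commuting} with $\HH$, and $\im$ denotes the imaginary part with respect to it. For $w\in\C$ the equations
\begin{equation}\label{fields}
\dot\xi(z)=\frac{[\xi(w),\xi(z)]}{z-w},\qquad\dot G=\xi(w)
\end{equation}
define a vector field $V(w)=\sum_{j=0}^3w^jV_j$, where the $V_j$ are real vector fields on $\mathcal M$. They preserve $|\xi(z)|^2$, so they are complete.

They also commute. The derivative of $\xi(w)$ along $V(v)$ is symmetric in $v$ and $w$, which settles the $G$-component. The $\xi$-component of the bracket of $V(v)$ and $V(w)$ is
$$\frac{[[\xi(v),\xi(w)],\xi(z)]+[\xi(w),[\xi(v),\xi(z)]]-[\xi(v),[\xi(w),\xi(z)]]}{(z-v)(z-w)}=0 .$$
We obtain an action $\Phi_t=\exp(\sum t_jV_j)$ of $\R^4$ on $\mathcal M$. Expanding (\ref{fields}) in $w$ gives
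\begin{equation}\label{explicit}
\begin{array}{lll}
V_3:&\dot\xi=0,&\dot G=k,\\
V_2:&\dot\xi=-[k,\xi],&\dot G=-[k,G],\\
V_1:&\dot\xi=-[kz+\xi_2,\ \xi_1z+\xi_0],\quad&\dot G=\xi_1 .
\end{array}
\end{equation}
Thus $V_3$ translates along the axis $\R k$, and $V_2$ rotates about it with angular velocity $-2$.

Now restrict to a level set $|\xi(z)|^2=\Delta(z)$, where $\Delta$ has simple zeros. Let $P=(w,y)$ be a point of the curve $\Sigma:\ y^2=\Delta(w)$. Write $w=w_1+iw_2$, $y=y_1+iy_2$ and $\xi(w)=A+iB$. The equation of the curve says
$$y_1^2+|B|^2=y_2^2+|A|^2,\qquad y_1y_2=\langle A,B\rangle .$$
Moreover $\xi(w)\neq0$, because $\Delta$ has no double zero. Therefore
$$u=(y_1+B)^{-1}(y_2-A)$$
is an imaginary unit quaternion which depends smoothly on $P$.

Put $q=w_1+w_2u$ and $\xi_3=k$. Then $\sum\xi_jq^j=A+Bu=y_2-y_1u$ commutes with $q$. This commutator is the remainder of $(z-q)\xi$ under right division by $z-q$. So
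$$\tilde\xi=(z-q)\,\xi\,(z-q)^{-1}$$
is a polynomial, and $\tilde\xi_2=\xi_2-[q,k]$. We have obtained a map of the level set to itself, the {\sc step}
$$S_P(\xi,G)=(\tilde\xi,\ G-\Im q).$$
It is the identity if $w$ is real.

\Theorem{The Step lemma}{For any path on $\Sigma$ from $P_0$ to $P$,
\begin{equation}\label{abel}
S_P=\Phi_t\circ S_{P_0},\qquad t=\im\int_{P_0}^P(1,w,w^2,w^3)\,\frac{dw}y .
\end{equation}
In particular, the steps are invertible and commute with each other and with $\Phi$.}

Let $P$ move, keeping $(\xi,G)$ fixed. As the $V_j$ commute, it suffices to show that $S_P(\xi,G)$ has velocity $\im(V(w)\dot w/y)$. By continuity we may assume $w\notin\R$ and $y\neq0$.

Put $\Pi=\frac12(1-iu)$, so that $u\Pi=i\Pi$, and let a star denote $i\mapsto-i$. Then
$$(z-q)^{-1}=\frac\Pi{z-w}+\frac{\Pi^*}{z-w^*}.$$
With $K=-\dot q\,\Pi$, the two components of the velocity are
\begin{equation}\label{velocity}
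\Big[\frac K{z-w}+\frac{K^*}{z-w^*},\ \tilde\xi(z)\Big]\qquad\mbox{and}\qquad\Im(K+K^*).
\end{equation}
The first has no pole at $w$. So $K$ commutes with the non-scalar element $\tilde\xi(w)$ of $\HH\otimes\C\cong\C^{2\times2}$, and hence $K=\kappa_0+\kappa_1\tilde\xi(w)$ with $\kappa_0,\kappa_1\in\C$. Since $\dot u\perp u$, the scalar part is $\kappa_0=-\dot w/2$. The residue of $(z-q)^{-1}\tilde\xi=\xi(z-q)^{-1}$ at $w$ gives
$$\Pi\,\tilde\xi(w)=\xi(w)\Pi=(A+Bu)\Pi=-iy\,\Pi .$$
Thus $K\tilde\xi(w)=-iyK$, which means $\kappa_0=-iy\kappa_1$. So $\kappa_1=\dot w/(2iy)$, and inserting this into (\ref{velocity}) proves the lemma.

\Theorem{Supplement to the Step lemma}{Let $S_1,S_2,S_3$ be steps with $w=i\ell_1,i\ell_2,i\ell_3$, where the $\ell_j$ are distinct and positive. Then $G(S_1^mS_2^nS_3^\epsilon\,p)$ is a butterfly net with edge lengths $\ell_j$.}

Along an edge, $e=-q$ has length $\ell_j$ and $\xi$ is conjugated by $z+e$. Let $Y$ and $Z$ be the two sides of (\ref{flat}). They conjugate $\xi$ to the same polynomial, so $\Im(\bar ZY)$ is parallel to $\xi$ for all real $z$. The components of $\xi$ have no common factor, so $\Im(\bar ZY)$ is a polynomial multiple of $\xi$. But $Y-Z$ is constant, and therefore $\Im(\bar ZY)=\Im(\bar Z(Y-Z))$ has degree at most two. Hence it vanishes, and $Y$ is pointwise a real multiple of $Z$. Both are monic and have the same norm, so $Y=Z$.

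It remains to solve the period problem. Its solutions are the
\section{Discrete Wente tori}
described in our last theorem.

\Theorem{Theorem (Discrete Wente tori)}{Let $s\in(0,1)$ be rational and let $M\ge3$, $N\ge2$ be integers. There is a cmc torus $F:\Z^2\to\R^3$ with
$$F_{m+2M,n}=F_{m,n},\qquad F_{m,n+2N}=\mathcal R\,F_{m,n},$$
where $\mathcal R$ is the rotation by $2\pi s$ about a fixed axis.\\
For fixed $s$ there is a sequence of such tori, with $M,N\to\infty$ and mesh sizes $h\to0$, such that $F_{m,n}-f(mh,nh)\to0$ and the first difference quotients converge to the derivatives of $f$, uniformly on compact sets. Here $f$ is a Wente torus: a doubly periodic immersion with $H=1$ and one family of planar curvature lines. For small $h$ the nets are unfolded, and they are immersed polyhedral surfaces.}

For $\rho>0$ and $0<\varphi\le\frac\pi2$ we take
$$\Delta(z)=\sigma\,(\sigma^2+2\rho\,\sigma\cos\varphi+\rho^2),\qquad\sigma=1+z^2 .$$
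This polynomial is even, and its zeros are simple and not real. Let $\chi_1+i\chi_2$, with real polynomials $\chi_j$, be the monic cubic whose zeros are those of $\Delta$ in the upper half plane. Put $\xi=\chi_1k+\chi_2k^\perp$ with a unit vector $k^\perp\perp k$. Then $|\xi|^2=\Delta$, and $\xi_2\perp k$ because $\Delta$ is even. So $p=(\xi,\frac12k\times\xi_2)$ lies in the level set, and it depends continuously on $(\rho,\varphi)$.

We first compute the steps over $w=i\ell$, $\ell\ge0$. There $\sigma=1-\ell^2$. With $\eta=\sqrt{|\Delta(i\ell)|}$, choose $y=-\eta$ for $\ell\le1$ and $y=i\eta$ for $\ell\ge1$. Call the resulting step $S(\ell)$, and let $S=S(1)$. In the basis
$$\bv_1=(0,1,0,-1),\quad\bv_2=(1,0,-1,0),\quad\br=(0,0,1,0),\quad\bt=(0,0,0,1)$$
we have $(1,w,w^2,w^3)=\bv_2+\sigma\br+w(\bv_1+\sigma\bt)$. The step lemma gives $S(\ell)=\Phi_{\Omega(\ell)}S$, with
\begin{equation}\label{Omega}
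\Omega(\ell)=\begin{cases}
L_0(\ell)\,\bv_2+L_1(\ell)\,\br,&\ell\le1,\\[1ex]
\dfrac1{2\sqrt\rho}\big(I_0(\tau)\,\bv_1-\rho I_1(\tau)\,\bt\big),&\ell^2=1+\rho\tau\ge1,
\end{cases}
\end{equation}
where
$$L_j(\ell)=\int_\ell^1\frac{(1-x^2)^{j-1/2}\,dx}{|1-x^2+\rho e^{i\varphi}|},\qquad
I_j(\tau)=\int_0^\tau\frac{x^{j-1/2}\,dx}{|x-e^{i\varphi}|}.$$

Next we find two periods of $\Phi$. At both points over $w=0$ the step is the identity. Hence $S=\Phi_{\Omega(0)}=\Phi_{-\Omega(0)}$, so that
\begin{equation}\label{period2}
S^2=\id,\qquad\Phi_{2\Omega(0)}=\id .
\end{equation}
We can also reach a real $w$ by going up to $i\ell$, with $\ell$ large, and then along a quarter circle to $\ell$. On this arc $y=-w^3(1+O(\ell^{-2}))$, so the arc contributes $\frac\pi2\br+\ell\bt+o(1)$ to (\ref{abel}). As $\ell\to\infty$, the vector $\Omega(\ell)+\ell\bt$ tends to
$$\Omega_\infty=\frac1{2\sqrt\rho}\big(I_0(\infty)\,\bv_1-\rho I_*\,\bt\big),\qquad
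I_*=\int_0^\infty\Big(\frac x{|x-e^{i\varphi}|}-1\Big)\frac{dx}{\sqrt x}.$$
Therefore $\Phi_{\Omega_\infty+\pi\br/2}\,S=\id$. Squaring, and using $\Phi_{\pi\br}=\id$, we get
\begin{equation}\label{period1}
\Phi_{2\Omega_\infty}=\id .
\end{equation}

Now take $\ell_1^2=1+\rho\tau>1$, $0<\ell_2<1$ and $r^2=\frac12(\ell_1^2+\ell_2^2)$. By the supplement and the butterfly lemma, the steps $S(\ell_1)$, $S(\ell_2)$, $S(r)$ produce a cmc net. It and its parallel net are
\begin{equation}\label{net}
\begin{split}
F_{m,n}&=G\big(\Phi_{m\Omega(\ell_1)+n\Omega(\ell_2)+\epsilon\Omega(r)}\,p\big),\\
F^p_{m,n}&=G\big(\Phi_{m\Omega(\ell_1)+n\Omega(\ell_2)+(1-\epsilon)\Omega(r)}\,Sp\big),
\end{split}
\end{equation}
where $\epsilon\in\{0,1\}$ is the parity of $m+n$. By (\ref{period2}) and (\ref{period1}), the net has the asserted periods if $M\Omega(\ell_1)=\Omega_\infty$ and $N\Omega(\ell_2)=\Omega(0)-\frac{\pi s}2\br$. These conditions read
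\begin{align}
MI_0(\tau)&=I_0(\infty),& I_*-MI_1(\tau)&=0,\label{close1}\\
NL_0(\ell_2)&=L_0(0),& L_1(0)-NL_1(\ell_2)&=\tfrac{\pi s}2 .\label{close2}
\end{align}
The first pair does not involve $\rho$, so we can solve the two pairs one after the other.

The first equation of (\ref{close1}) determines $\tau$ as a continuous function of $\varphi$. The substitution $x\mapsto1/x$ shows $I_0(1)=\frac12I_0(\infty)$, so $\tau<1$. As $\varphi\to0$ we have $I_0(\infty)\to\infty$, which forces $\tau\to1$. Also $(x-1)/|x-e^{i\varphi}|$ tends to the sign of $x-1$. Dominated convergence gives
$$I_*-I_0(\infty)\to-4,\qquad I_1(\tau)-I_0(\tau)\to-2 .$$
Hence $I_*-MI_1(\tau)\to2M-4>0$. At $\varphi=\frac\pi2$ the same expression is negative, since $I_*<0$ there. So (\ref{close1}) has a solution with $0<\varphi<\frac\pi2$.

Fix this $\varphi$. The first equation of (\ref{close2}) determines $\ell_2\in(0,1)$ as a continuous function of $\rho$. Since $\cos\varphi>0$, the integrand of $L_j$ increases to $(1-x^2)^{j-3/2}$ as $\rho$ decreases to $0$. Thus $L_1(0)\to\frac\pi2$ and $L_0(0)\to\infty$. From
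$$\Big(1-\frac1N\Big)L_0(0)\le\int_0^{\ell_2}(1-x^2)^{-3/2}dx$$
we get $\ell_2\to1$, and so $L_1(\ell_2)\le\arccos\ell_2\to0$. Hence $L_1(0)-NL_1(\ell_2)$ tends to $\frac\pi2$ as $\rho\to0$. It tends to $0$ as $\rho\to\infty$, so it takes the value $\frac{\pi s}2$. This proves the existence statement.

We turn to the limit. The integral $I_*$ decreases strictly in $\varphi$, from $+\infty$ to a negative value, and has a single zero $\varphi_*\in(0,\frac\pi2)$. For $\varphi=\varphi_*$, the integral $L_1(0)$ decreases strictly in $\rho$ and equals $\frac{\pi s}2$ at a single $\rho_*$. As $M,N\to\infty$, the first equations of (\ref{close1}) and (\ref{close2}) give $\tau\to0$, $\ell_2\to1$ and
$$0\le MI_1(\tau)\le\tau I_0(\infty)\to0,\qquad0\le NL_1(\ell_2)\le(1-\ell_2^2)L_0(0)\to0,$$
locally uniformly in $(\rho,\varphi)$. The sign changes at $\varphi_*$ and $\rho_*$ therefore persist, and we can choose solutions with $(\rho,\varphi)\to(\rho_*,\varphi_*)$. Then $p\to p_*$, and
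$$M\Omega(\ell_1)\to b_1\bv_1,\qquad N\Omega(\ell_2)\to b_2\bv_2$$
with constants $b_1,b_2>0$. Let $N/M\to b_2/b_1$ and put $h=b_1/M$. Then
$$\Omega(\ell_1)=h\bv_1+o(h),\qquad\Omega(\ell_2)=h\bv_2+o(h).$$
By (\ref{Omega}), $\Omega(\ell)=\rho^{-1}\sqrt{|1-\ell^2|}\,(\bv_j+o(1))$ as $\ell\to1$, with $j=1$ from above and $j=2$ from below. So $\ell_1^2-1$ and $1-\ell_2^2$ both equal $\rho_*^2h^2+o(h^2)$. It follows that
\begin{equation}\label{small}
r^2=1+o(h^2),\qquad\Omega(r)=o(h),\qquad c=-\rho_*^2h^2+o(h^2).
\end{equation}
The action $\Phi$ is smooth on all of $\mathcal M$. Hence the nets (\ref{net}) and their first difference quotients converge to the real analytic maps
$$f(x_1,x_2)=G(\Phi_{x_1\bv_1+x_2\bv_2}\,p_*),\qquad f^p(x_1,x_2)=G(S\,\Phi_{x_1\bv_1+x_2\bv_2}\,p_*)$$
and their derivatives. The periods pass to the limit, so $f$ is doubly periodic.

To identify $f$, note that $\xi(i)=\partial_2f+i\,\partial_1f$ is a non-zero null vector. So $f$ is a conformal immersion. By the definition of the step, $f^p-f=(\partial_1f)^{-1}\partial_2f$ is a unit normal. From $d\,d^p=ac$ and (\ref{small}) we obtain
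$$\partial_1f^p=\frac{\rho_*^2}{|\partial_1f|^2}\,\partial_1f,\qquad
\partial_2f^p=-\frac{\rho_*^2}{|\partial_1f|^2}\,\partial_2f .$$
The parameter lines are thus curvature lines. The principal curvatures are $1\mp\rho_*^2/|\partial_1f|^2$, and $H=1$.

By (\ref{explicit}), $\partial_1f=\xi_1-k$ and $\partial_1^2f=-2(k\times\xi_0+\xi_2\times\xi_1)$. Therefore
$$-\tfrac12\det(k,\partial_1f,\partial_1^2f)=\langle\xi_0,\xi_1\rangle+|\xi_1|^2\langle k,\xi_2\rangle
-\langle k,\xi_1\rangle\big(\langle k,\xi_0\rangle+\langle\xi_1,\xi_2\rangle\big).$$
The three terms are multiples of the coefficients of $z$, $z^5$ and $z^3$ in $\Delta$, so they vanish. Each $x_1$-line, being analytic, lies in a plane parallel to $k$. Hence $f$ is a Wente torus.

Finally, $\delta_{m,n}=4h^2\det(\partial_1f,\partial_2f,f^p-f)+o(h^2)$ uniformly on a fundamental domain, so the nets are unfolded for small $h$. Their faces are planar. After scaling by $1/h$, the four faces at a vertex are uniformly close to four squares of a planar grid, so the polyhedral surface is immersed. This completes the proof.

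Together with Section 3 this yields a

\Theorem{Corollary}{There are immersed discrete cmc tori in $\R^3$ which have a closed Darboux transform of the same constant mean curvature for every $\lambda\neq0,\pm1$ with $\lambda/\lambda^p\le1$, and which have a closed Darboux transform in $\R^3\cup\{\infty\}$ for only finitely many other $\lambda$. In particular, the first statement of the theorem on isothermic tori fails if 4-space is replaced by 3-space.}

\end{document}
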